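\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[The Corona Theorem fails for $H_b(X)$]{The Corona Theorem fails for entire functions of bounded type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Corona Problem} for the Fr\'echet algebra $H_b(X)$ of entire functions of bounded type on a Banach space $X$ asks whether the point evaluations are dense in the spectrum. Aron, Cole and Gamelin proved in 1991 that finitely many polynomials can never separate a homomorphism from the evaluations. We show that finitely many entire functions can. We construct a Banach space $X$ and functions $u_1,\dots,u_n\in H_b(X)$ which satisfy $|u_1|+\dots+|u_n|\ge1$ on the whole of $X$ and still have a common zero in the spectrum. The space is uniformly convex and uniformly smooth, has an unconditional finite dimensional decomposition, and has type $p$ and cotype $q$ for all $p<2<q$.

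It follows that the evaluations are nowhere dense in the spectrum of $H_b(X)$, and that the Corona Theorem for bounded analytic functions fails on every bounded domain of $X$.
\end{abstract}
\maketitle

\section*{Introduction}

Carleson's Corona Theorem \cite{Carleson} says that the unit disk is dense in the spectrum of $H^\infty(\D)$. Cole (see \cite{GamJensen}) found a Riemann surface for which the analogous statement is false, and Sibony \cite{Sibony} found a pseudoconvex domain in $\C^2$. In finite dimensions the difficulty always lies at the boundary. For entire functions there is no problem at all, since every complex homomorphism of the algebra of entire functions on $\C^n$ is an evaluation.

The situation is different on an infinite dimensional Banach space $X$. Aron, Cole and Gamelin \cite{ACG} began the study of the spectrum of $H_b(X)$, the algebra of entire functions that are bounded on bounded sets. This spectrum is usually much larger than $X^{**}$. Nevertheless, they proved in \cite[Corollary 4.7]{ACG} that for each homomorphism $\varphi$ there is a net $(x_\alpha)$ in $X$ with $P(x_\alpha)\to\varphi(P)$ for every continuous polynomial $P$. The polynomials are dense in $H_b(X)$, but the net may be unbounded. So the question remained whether it can be chosen to work for all of $H_b(X)$. This is the \emph{Corona Problem for $H_b(X)$}.

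Later work has mostly dealt with the weaker Cluster Value Problem, in which a homomorphism is tested on the linear functionals and on just one more function \cite{ACGLM,ACLM,JO}. For $H_b(X)$ the closest result is due to Carando, Galicer, Muro and Sevilla-Peris. The proof of \cite[Theorem 2.1]{CGMS} shows that, if $X^*$ has the bounded approximation property, then each value $\varphi(u)$ is a cluster value of $u$ along a bounded net, at the point of $X^{**}$ that lies under $\varphi$. The same paper records the Corona Problem for $H_b(X)$ as open for every space whose spectrum is larger than $X^{**}$. Related questions are discussed in \cite{Aron,DLM}.

Here we show that the Corona Theorem for $H_b(X)$ is false in general (Theorem~\ref{main}). The space in our example is close to a Hilbert space and its dual has the metric approximation property, so the cluster value result just quoted applies to it. The case of Hilbert space itself is not decided here.

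The proof has two parts. First we build $X$ from pairs of matrices which are nearly diagonal in a common orthonormal basis, with corresponding diagonal entries of equal modulus. The relative phases are assigned by Tverberg's theorem, so that polynomials average them out. This produces a homomorphism $\varphi$ that behaves like a pair $(e,0)$ with $e$ a rank one projection. Such behavior can be read off at a zero of a Fredholm determinant.

The second part deals with unbounded nets. We need finitely many analytic inequalities that force a function of one variable to have a distinguished simple zero, however large the function is. We obtain them from Kusakabe's Oka principle for complements of polynomially convex sets \cite{Kus24}.

Several ingredients are borrowed. Averaging over roots of unity is the mechanism of Cole's example, and unit balls spanned by almost orthogonal vectors go back to Gluskin \cite{Gluskin}. Interpolation with a Hilbert space is used as in Pisier \cite{Pisier}. Extension in small steps is the bump method of Oka theory \cite{For}.

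Section~\ref{statement} contains the definitions and the main theorem. The space and the homomorphism are constructed in Section~\ref{space}, and the selection of a zero is carried out in Section~\ref{selection}. The two parts are combined in Section~\ref{proof}, and Section~\ref{applications} gives some consequences. Background can be found in \cite{Dineen} for infinite dimensional holomorphy, in \cite{Gam} for uniform algebras and in \cite{BL} for complex interpolation.

\section{The Corona Problem for $H_b(X)$}\label{statement}

Let $X$ be a complex Banach space with open unit ball $B_X$. The algebra $H_b(X)$ carries the topology of uniform convergence on bounded sets. Its spectrum $\M$ is the set of non-zero continuous complex homomorphisms, with the topology of pointwise convergence. It is the increasing union of the compact sets
\[
\M_R=\{\psi\in\M:\ |\psi(u)|\le \sup_{RB_X}|u|\ \text{ for all }u\in H_b(X)\},\qquad R=1,2,\dots
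\]
The set $\M_1$ is also the spectrum of the Banach algebra $A_u(B_X)$ of uniformly continuous holomorphic functions on $B_X$, in which the polynomials are dense. We write $\hat u(\psi)=\psi(u)$, $\pi(\psi)=\psi|_{X^*}\in X^{**}$, and $\delta_x$ for the evaluation at $x$. The sets $\pi^{-1}(z)$ are the \emph{fibers}.

The \emph{corona} is the complement in $\M$ of the closure of $\{\delta_x:x\in X\}$. The Corona Theorem for $H_b(X)$ is the assertion that the corona is empty.

\begin{theorem}\label{main}
There is a complex Banach space $X$ with the following properties.
\begin{itemize}
\item[$i)$] $X$ is an $\ell_2$-sum of a sequence of finite dimensional spaces. It is uniformly convex and uniformly smooth, and it has type $p$ and cotype $q$ whenever $1\le p<2<q$.
\item[$ii)$] There are $u_1,\dots,u_n\in H_b(X)$ and $\varphi\in\M_1$, with $\pi(\varphi)=0$, such that
\[
|u_1(x)|+\dots+|u_n(x)|\ge1\quad\text{for every }x\in X,
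\]
while $\varphi(u_1)=\dots=\varphi(u_n)=0$.
\end{itemize}
In particular, the Corona Theorem fails for $H_b(X)$.
\end{theorem}

The theorem will be deduced from Proposition~\ref{construction} and Theorem~\ref{zero}. Applying $\varphi$ to a B\'ezout identity, we see that the analytic Nullstellensatz fails even when the data are bounded below on the whole space.

\begin{corollary}
For $X$ and $u_1,\dots,u_n$ as in Theorem~\ref{main}, the equation $u_1v_1+\dots+u_nv_n=1$ has no solution in $H_b(X)$, nor in $A_u(B_X)$.
\end{corollary}

\section{The space and the homomorphism}\label{space}

For a vector $x$ in an $\ell_2$-sum $(\bigoplus_k X_k)_2$ we write $x_k$ for its $k$-th coordinate, and we regard each $X_k$ as a subspace of the sum. This section is devoted to the following construction.

\begin{proposition}\label{construction}
There are a space $X=(\bigoplus_kX_k)_2$ satisfying Theorem~\ref{main}~$i)$ and two functions $(x,\zeta)\mapsto f_x(\zeta)$ and $(x,\zeta)\mapsto g_x(\zeta)$ in $H_b(X\oplus\C)$ with the following properties.
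\begin{itemize}
\item[$a)$] $f_0=1$, and for disjointly supported $x,y\in X$,
\[
f_{x+y}=f_xf_y,\qquad g_{x+y}=g_xf_y+f_xg_y.
\]
\item[$b)$] Let $R,\gamma>0$. If $k$ is large enough, $x\in X_k$, $\|x\|\le R$ and $\zeta\in\overline\D$ is a zero of $f_x$, then $|f_x'(\zeta)|<|g_x(\zeta)|+\gamma$.
\item[$c)$] For $\psi\in\M$ put $f_\psi(\zeta)=\psi(x\mapsto f_x(\zeta))$ and $g_\psi(\zeta)=\psi(x\mapsto g_x(\zeta))$. There is $\varphi\in\M_1$ with $\pi(\varphi)=0$, $f_\varphi(\zeta)=\zeta$ and $g_\varphi=0$.
\end{itemize}
\end{proposition}

Two lemmas are needed. Let $\HH$ be the Hilbert space of pairs $(a,b)$ of Hilbert--Schmidt operators on $\ell_2$, normed by $|(a,b)|^2=\frac12(\|a\|_2^2+\|b\|_2^2)$. Let $\NN\subset\HH$ be the set of finite sums
\begin{equation}\label{diagonal}
\sum_i\lambda_i\,(e_i,w_ie_i),
\end{equation}
where $\lambda_i\in\C$, $|w_i|=1$, and the $e_i$ are mutually orthogonal self-adjoint projections of rank one. Note that $\NN$ is invariant under multiplication by scalars.

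We use Tverberg's theorem \cite{Tverberg}: any $(r-1)(d+1)+1$ or more points of $\R^d$ can be split into $r$ groups whose convex hulls have a common point.

\begin{lemma}\label{phases}
Given $k\ge1$ and $0<\varepsilon<1$, there are a finite set $S\subset\HH$ and a probability measure $\mu$ on $S$ such that:
\begin{itemize}
\item[$i)$] each $s\in S$ has the form $(e_s,w_se_s)$, where $|w_s|=1$ and $e_s$ is the orthogonal projection onto the span of a unit vector $v_s$, and $|\langle v_s,v_t\rangle|\le\varepsilon$ for $s\ne t$;
\item[$ii)$] $\int w_sP(s)\,d\mu(s)=0$ for every polynomial $P$ of degree at most $k$ on the span of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
By Hoeffding's inequality, applied to random sign vectors, $\C^n\subset\ell_2$ contains $\lfloor e^{n\varepsilon^2/4}\rfloor$ unit vectors whose mutual inner products have modulus at most $\varepsilon$. Consider the corresponding projections $e$. Evaluation at $e$ is a functional on the polynomials of degree at most $k$ in the entries of an $n\times n$ matrix. These functionals lie in a space of real dimension at most $2(n^2+1)^k$.

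For large $n$, Tverberg's theorem therefore applies with $r=k+2$. It gives $k+2$ disjointly supported probability measures on our set of projections which agree on all polynomials of degree at most $k$. Denote them by $\nu_w$, where $w$ runs over the $(k+2)$-th roots of unity. Let $S=\{(e,we):e\in\operatorname{supp}\nu_w\}$, and let $\mu$ be the average over $w$ of the images of $\nu_w$ under $e\mapsto(e,we)$.

Given $P$, extend it to all pairs of matrices without raising its degree. Write $P(e,we)=\sum_{j=0}^kw^jP_j(e)$, where $\deg P_j\le k$. Then
\[
\int w_sP(s)\,d\mu(s)=\sum_{j=0}^k\Big(\frac1{k+2}\sum_ww^{j+1}\Big)\int P_j\,d\nu_1=0 .\qedhere
\]
\end{proof}

For $1\le p\le2$, with conjugate exponent $p'$, we say that a normed space has property $(T_p)$ if
\[
\Big\|\sum_ir_iy_i\Big\|_{L_{p'}}\le\Big(\sum_i\|y_i\|^p\Big)^{1/p}
\]
for every finite family of vectors $y_i$, where the $r_i$ are the Rademacher functions. Every space has $(T_1)$, and Hilbert spaces have $(T_2)$.

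\begin{lemma}\label{blocks}
For each $k$ there are $S_k$ and $\mu_k$ as in Lemma~\ref{phases} and a norm $\|\cdot\|$ on the span $X_k$ of $S_k$ such that:
\begin{itemize}
\item[$i)$] $|x|\le\|x\|$ for $x\in X_k$, and $\|s\|=1$ for $s\in S_k$;
\item[$ii)$] for each $x\in X_k$ there is $y\in\NN$ with $|x-y|\le4\|x\|/k$;
\item[$iii)$] $X_k$ and $X_k^*$ have $(T_p)$ whenever $\frac1p\ge\frac12+\frac1{2(k+1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{phases} with a small $\varepsilon$, which will depend only on $k$. Let $\|\cdot\|_S$ be the norm on $X_k$ whose closed unit ball is the absolutely convex hull of $S_k$. Since $|s|=1$ for $s\in S_k$, we have $|\cdot|\le\|\cdot\|_S$. Give $X_k$ the complex interpolation norm
\[
\|\cdot\|=\big[\,|\cdot|,\ \|\cdot\|_S\,\big]_\theta,\qquad\theta=\frac1{k+1}.
\]
It lies between the two given norms, which proves $i)$. Interpolating $(T_2)$ and $(T_1)$, for this couple and for the dual couple, gives $iii)$ when $\frac1p=\frac{1+\theta}2$. A further interpolation with $(T_1)$ gives the smaller values of $p$.

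To prove $ii)$, let $\|x\|=1$ and $t=k^{-k-1}$. The norm $z\mapsto\inf_y(|z-y|+t\|y\|_S)$ is dominated by $|\cdot|$ and by $t\|\cdot\|_S$, hence by $t^\theta\|\cdot\|$. So, with $L=k^k$, there are scalars $\lambda_s$ such that
\[
\Big|x-\sum_s\lambda_ss\Big|\le\frac1k,\qquad\sum_s|\lambda_s|\le L.
\]
Distinct elements of $S_k$ have inner product of modulus at most $\varepsilon^2$. Thus the terms with $|\lambda_s|\le1/(k^2L)$ add up to a vector whose squared norm in $\HH$ is at most $k^{-2}+\varepsilon^2L^2$. This is at most $4k^{-2}$ if $\varepsilon\le1/(kL)$.

At most $k^2L^2$ terms remain. Orthonormalize their vectors $v_s$ by the Gram--Schmidt process. This turns the sum of these terms into an element of $\NN$, and moves it by at most $1/k$ if $\varepsilon$ is small enough in terms of $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{construction}]
Let $X=(\bigoplus_kX_k)_2$. By Minkowski's inequality, $(T_p)$ passes to $\ell_2$-sums. Hence $X$ and $X^*$ have $(T_{4/3})$. For two unit vectors this reads $\|x+y\|^4+\|x-y\|^4\le16$, so both spaces are uniformly convex. For any $p<2$, both spaces have $(T_p)$ once finitely many summands are discarded. So both have type $p$, and $X$ has cotype $p'$. This proves Theorem~\ref{main}~$i)$.

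We may assume that the operators belonging to different $X_k$ live on mutually orthogonal subspaces of $\ell_2$. Then $x\mapsto\sum_kx_k$ is a contraction from $X$ into $\HH$, which we use to regard $x$ as a pair of operators. For $x=(a,b)\in\HH$ define, using the Fredholm determinant,
\[
\Delta_x(\zeta,t)=\det\big(1-(1-\zeta)a^2+t\,ba\big),
\]
and put
\[
f_x(\zeta)=\Delta_x(\zeta,0),\qquad g_x(\zeta)=\frac{\partial\Delta_x}{\partial t}(\zeta,0).
\]
The function $T\mapsto\det(1+T)$ is entire on the trace class, is bounded by $e^{\|T\|_1}$, and is multiplicative on orthogonal direct sums \cite[Chapter 3]{Simon}. Hence $f$ and $g$ belong to $H_b(\HH\oplus\C)$, and $a)$ holds.

$b)$ If $y$ is given by \eqref{diagonal}, then
\begin{equation}\label{product}
\Delta_y(\zeta,t)=\prod_i\big(1-(1-\zeta)\lambda_i^2+tw_i\lambda_i^2\big).
\end{equation}
If the $i$-th factor vanishes at $(\zeta,0)$, then $g_y(\zeta)=w_if_y'(\zeta)$. So $|g_y|=|f_y'|$ at every zero of $f_y$.

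Suppose that $b)$ is false. Then for infinitely many $k$ there are $x^k\in X_k$, with $\|x^k\|\le R$, and a zero $\zeta_k\in\overline\D$ of $f_{x^k}$ at which $|f_{x^k}'|\ge|g_{x^k}|+\gamma$. Passing to a subsequence, we may assume that $\zeta_k\to\zeta$, and that $f_{x^k}\to F$ and $g_{x^k}\to G$ locally uniformly. Then
\[
F(\zeta)=0,\qquad|F'(\zeta)|\ge|G(\zeta)|+\gamma.
\]
Choose $y^k\in\NN$ with $|x^k-y^k|\le4R/k$. Entire functions of bounded type are uniformly continuous on bounded sets, so also $f_{y^k}\to F$ and $g_{y^k}\to G$. By Hurwitz's theorem the functions $f_{y^k}$ have zeros tending to $\zeta$. Hence $|F'(\zeta)|=|G(\zeta)|$, a contradiction.

$c)$ Fix a free ultrafilter $\mathcal U$ on the positive integers, and define a continuous functional on $A_u(B_X)$ by
\[
\Lambda(u)=\lim_{\mathcal U}\int u\,d\mu_k .
\]
Let $\mathcal I$ be the ideal generated by the finitely supported elements of $X^*$ and by the functions $x\mapsto f_x(\zeta)-\zeta$ and $x\mapsto g_x(\zeta)$, for $\zeta\in\C$.

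A finitely supported functional vanishes on $S_k$ for all large $k$. By \eqref{product}, we have $f_s(\zeta)=\zeta$ and $g_s(\zeta)=w_s$ for $s\in S_k$. By Lemma~\ref{phases}, $\Lambda$ annihilates the product of $x\mapsto g_x(\zeta)$ with any polynomial, and hence with any element of $A_u(B_X)$. So $\Lambda$ vanishes on $\mathcal I$. Since $\Lambda(1)=1$, the ideal $\mathcal I$ is proper, and some $\varphi\in\M_1$ vanishes on it. The finitely supported functionals are dense in $X^*$, so $\pi(\varphi)=0$.
\end{proof}

\section{The selection of a zero}\label{selection}

We work in products $\C^I$, where $I$ is any set, with the product topology. Polynomials on $\C^I$ involve finitely many coordinates. For a compact set $K$, we write $P(K)$ for their closure in $C(K)$.

Two standard facts about a polynomially convex compact set $K$ will be used repeatedly. If $u\in P(K)$, then $\{\re u\ge0\}=\{|e^{-u}|\le1\}$ is polynomially convex, and hence so are $\{\re u=0\}$ and $\{u=0\}$. Also, by Shilov's idempotent theorem, every relatively open and closed subset of $K$ is polynomially convex.

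An \emph{exhausted set} is a set $\Omega\subset\C^I$ given as the union of an increasing sequence $(K_r)_{r\ge1}$ of polynomially convex compact sets. We denote by $\OO(\Omega)$ the algebra of functions whose restriction to each $K_r$ is in $P(K_r)$. A \emph{polyhedron around} a point $p\in\Omega$ is a set
\[
\{z\in\Omega:\ \re u_1(z)\ge0,\dots,\re u_n(z)\ge0\},
\]
where $u_i\in\OO(\Omega)$ and $\re u_i(p)>0$ for all $i$. Polyhedra around $p$ are stable under finite intersections, and they meet each $K_r$ in a polynomially convex compact set. What matters is that the same finitely many functions are used for all $r$.

Identify a pair $\xi=(f,g)$ of power series in $\zeta$ with its sequence of coefficients. Let $\E_r$ be the set of pairs whose $j$-th coefficients have modulus at most $2^{r-j}$ for every $j\ge0$. This is a compact polydisc. Its elements are holomorphic on $2\D$, and its topology is that of locally uniform convergence there. Let $\E$ be the exhausted set $\bigcup_r\E_r$, and let $\xi_0=(\zeta,0)\in\E_1$.

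\begin{theorem}\label{zero}
There are a polyhedron $\PP\subset\E$ around $\xi_0$ and a function $\tau:\PP\to\D$, continuous on each $\PP\cap\E_r$, such that for every $\xi=(f,g)\in\PP$,
\[
f(\tau(\xi))=0\qquad\text{and}\qquad|f'(\tau(\xi))|\ge|g(\tau(\xi))|+\tfrac12 .
\]
\end{theorem}

We first show that polyhedra can avoid a rather large class of sets. Call a compact set $L\subset\C^N$ \emph{locally polynomially convex} if every point of $\C^N$ is the center of a closed ball $Q$ such that $L\cap Q$ is polynomially convex. Call a compact set $W\subset\C^I$ \emph{admissible} if for every neighborhood $U$ of $W$ there are a finite set $J\subset I$ and a locally polynomially convex compact set $L\subset\C^J$ with
\[
W\subset\pr_J^{-1}(L)\subset U .
\]
The set $J$ can always be enlarged, by multiplying $L$ by a large polydisc. We note some elementary properties.
\begin{itemize}
\item A polynomially convex compact set is admissible, even with $L$ polynomially convex. One cuts $L$ out of a polydisc by finitely many polynomial inequalities.
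\item The intersection of two admissible sets is admissible, and so is the product of an admissible set and a closed disc. One performs the same operation on the sets $L$.
\item A relatively open and closed subset of an admissible set is admissible. One takes for $U$ the union of disjoint neighborhoods of the two pieces, defined by finitely many coordinates, and keeps the corresponding piece of $L$.
\end{itemize}

We now state what we need from Oka theory. Let $q:Z\to B$ be a holomorphic submersion of complex manifolds. A \emph{dominating spray} over a holomorphic map $\sigma:V\to Z$ is a holomorphic map $s:V\times\C^l\to Z$ such that $s(v,0)=\sigma(v)$, $q(s(v,t))=q(\sigma(v))$, and $\partial_ts(v,0)$ maps onto the tangent space of the fiber of $q$. The following facts about the \emph{Oka property} of submersions are taken from Kusakabe's work.
\begin{itemize}
\item[(K1)] Let $S\subset\C^N\times\C^2$ be closed and project properly to $\C^N$. Suppose that each point of $\C^N$ is the center of a closed ball $Q$ with $S\cap(Q\times\C^2)$ polynomially convex. Then the projection of the complement of $S$ to $\C^N$ has the Oka property \cite[Theorem 4.2]{Kus24}.
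\item[(K2)] A submersion has the Oka property if and only if there is a dominating spray over every holomorphic map from a Stein manifold. See \cite[Theorem 1.3]{Kus21}, and also Theorem 2.3 and the proof of Lemma 5.1 in \cite{Kus24}.
\item[(K3)] Let $q:Z\to\C^N$ have the Oka property. A continuous section of $q$ which is holomorphic near a polynomially convex compact set can be approximated, uniformly on that set, by global holomorphic sections. This is part of the Oka property \cite[Corollary 5.5]{Kus21}.
\end{itemize}

For $y\in\C^3$ let $m(y)$ be the least of the six numbers $\re y_i$, $\im y_i$. The function $m$ is $1$-Lipschitz, and $E=\{m\ge0\}$ is a closed convex cone. Its complement is homeomorphic to $\R^5\times(-\infty,0)$, and so to $\R^6$. For this reason no topological obstruction will arise.

\begin{lemma}\label{oka}
Let $A\subset\C^I$ be compact and polynomially convex, and let $W\subset\C^I$ be admissible. Let $h:\C^I\to\C^3$ be a polynomial map with $m\circ h<0$ on $A\cap W$. Then $h$ can be approximated uniformly on $A$ by polynomial maps $h'$ with $m\circ h'<0$ on $W$.
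\end{lemma}

\begin{proof}
The sets $A$ and $W$ have neighborhoods on whose intersection $m\circ h<0$. Replacing them by the finite dimensional sets given by admissibility, we may assume that $\C^I=\C^N$ and that $W$ is locally polynomially convex. Let
\[
Z=(\C^N\times\C^3)\setminus(W\times E),
\]
and let $q:Z\to\C^N$ be the projection. We claim that $q$ has the Oka property.

The linear forms $\ell_1(y)=y_1+y_2+y_3$ and $\ell_2(y)=y_1+y_2+2y_3$ are proper on $E$. Consider the maps $q_j(z,y)=(z,\ell_j(y))$, whose fibers in $\C^N\times\C^3$ are planes. The part of $W\times E$ lying over a small closed ball of $\C^{N+1}$ is polynomially convex, because $W$ is locally polynomially convex and $E$ is convex. By (K1), both maps $q_j:Z\to\C^{N+1}$ have the Oka property.

Let $\sigma:V\to Z$ be holomorphic, with $V$ Stein. By (K2) there is a dominating spray $s_1:V\times\C^{l_1}\to Z$ over $\sigma$ for $q_1$. Again by (K2), there is a dominating spray $s_2:V\times\C^{l_1}\times\C^{l_2}\to Z$ over $s_1$ for $q_2$. Since $\ker\ell_1+\ker\ell_2=\C^3$, the map $s_2$ is a dominating spray over $\sigma$ for $q$. The claim follows from (K2). (This is a relative form of the argument of \cite[Lemma 5.1]{Kus24}.)

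Take a compact neighborhood $A'$ of $A$ with $m\circ h<0$ on $A'\cap W$. By Tietze's theorem, $h|_{A'\cap W}$ extends to a continuous map $W\to\C^3\setminus E$. Together with $h|_{A'}$ this defines a continuous map on $A'\cup W$, which extends to a continuous map $\C^N\to\C^3$. Its graph is a section of $q$, holomorphic near $A$. By (K3), $h$ is approximated on $A$ by entire maps sending $W$ into $\C^3\setminus E$. As $W$ is compact, these may be replaced by their Taylor polynomials.
\end{proof}

\begin{lemma}\label{avoid}
Let $\Omega=\bigcup_rK_r$ be an exhausted set. Let $W\subset\Omega$ be such that every $W\cap K_r$ is admissible, and let $p\in K_1\setminus W$. Then some polyhedron around $p$ is disjoint from $W$.
\end{lemma}

\begin{proof}
Put $K_0=\{p\}$ and let $h_0$ be a constant map with $m\circ h_0=1$. By Lemma~\ref{oka} we can choose, inductively, polynomial maps $h_r$ and numbers $\gamma_r>0$ such that $m\circ h_r\le-\gamma_r$ on $W\cap K_r$ and
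\[
|h_{r+1}-h_r|\le2^{-r-2}\min\{1,\gamma_1,\dots,\gamma_r\}\quad\text{on }K_r .
\]
The limit $h\in\OO(\Omega)^3$ satisfies $m(h(p))>0$, and $m\circ h<0$ on $W$. The required polyhedron is $\{m\circ h\ge0\}$.
\end{proof}

We turn to pairs with a marked zero. Let
\[
Z_r=\{(f,g,\zeta)\in\E_r\times\D:\ f(\zeta)=0,\ f'(\zeta)\ne0\},\qquad\rho(f,g,\zeta)=(f,g).
\]
By Rouch\'e's theorem, $\rho:Z_r\to\E_r$ is a local homeomorphism. The number of its sheets is unbounded as $r\to\infty$, and this is the main obstacle. A set that lies on a single sheet has a good image.

\begin{lemma}\label{image}
Let $T\subset Z_r$ be compact and polynomially convex. If $\rho$ is injective on $T$, then $\rho(T)$ is admissible.
\end{lemma}

\begin{proof}
Let $U$ be an open neighborhood of $\rho(T)$. The set $Z_r$ is open in the compact set $C=\{(f,g,\zeta)\in\E_r\times\overline\D:f(\zeta)=0\}$. A local homeomorphism that is injective on a compact set is injective near it. Since $T$ is polynomially convex, there are therefore polynomials $P_1,\dots,P_l$, of modulus less than $1$ on $T$, such that
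\[
T^+=\{z\in C:|P_1(z)|\le1,\dots,|P_l(z)|\le1\}
\]
is contained in $Z_r$ and is mapped injectively into $U$ by $\rho$.

Identify $\C^{2N}$ with the pairs of polynomials of degree less than $N$, and let $\pr_N$ denote truncation. Put $L=\rho(T^+)\cap\C^{2N}$. The set $\rho(T^+)$ is a neighborhood of $\rho(T)$ in $\E_r$, and $\pr_N$ tends to the identity uniformly on $\E_r$. So $\rho(T)\subset\pr_N^{-1}(L)$ for large $N$. Since $\rho(T^+)$ is a compact subset of $U$, we also have $\pr_N^{-1}(L)\subset U$ for large $N$.

It remains to see that $L$ is locally polynomially convex at each $\xi_1\in L$. Let $(\xi_1,\zeta_1)$ be the point of $T^+$ over $\xi_1$. By the implicit function theorem, the simple zero $\zeta_1$ continues to a zero $\zeta(\xi)$ depending holomorphically on $\xi\in\C^{2N}$ near $\xi_1$. The inverse of $\rho|_{T^+}$ is continuous. Hence, for a small closed ball $Q$ centered at $\xi_1$,
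\[
L\cap Q=\{\xi\in Q\cap\E_r:\ |P_i(\xi,\zeta(\xi))|\le1\text{ for all }i\}.
\]
This set is polynomially convex, because $Q\cap\E_r$ is convex and the functions involved belong to $P(Q)$.
\end{proof}

Let $\Sigma$ be the square $\{|\re z|\le\frac18,\ |\im z|\le\frac18\}$, and set
\[
Y_r=\{(f,g,\zeta)\in\E_r\times\Sigma:\ f(\zeta)=0,\ f'(\zeta)-1\in\Sigma,\ g(\zeta)\in\Sigma\}.
\]
The functions $f(\zeta)$, $f'(\zeta)$ and $g(\zeta)$ belong to $P(\E_r\times\Sigma)$. So $Y_r$ is a polynomially convex compact subset of $Z_r$, and $Y=\bigcup_rY_r$ is an exhausted set. Since $\Sigma\subset\frac14\D$, we have $|f'(\zeta)|\ge|g(\zeta)|+\frac12$ on $Y$.

The next lemma is the central step. We construct a polyhedron in small pieces, and make each new piece avoid the points that have the same projection as an earlier one.

\begin{lemma}\label{injective}
There is a polyhedron $T\subset Y$ around $(\xi_0,0)$ on which $\rho$ is injective.
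\end{lemma}

\begin{proof}
For a compact set $A\subset Y_r$ let
\[
D(A)=\{(z,z')\in A\times A:\ z\ne z',\ \rho(z)=\rho(z')\}.
\]
This set is compact, because $\rho$ is locally injective. Call a continuous map $h:A\to\C^3$ \emph{good on $A$} if
\[
\min\{m(h(z)),m(h(z'))\}<0\quad\text{for all }(z,z')\in D(A),
\]
that is, if $\rho$ is injective on $A\cap\{m\circ h\ge0\}$. By compactness, this condition survives small uniform perturbations of $h$.

A constant map with $m\circ h=1$ is good on $Y_0=\{(\xi_0,0)\}$. Passing to the limit as in Lemma~\ref{avoid}, we see that it is enough to prove the following. A polynomial map that is good on $Y_r$ can be approximated on $Y_r$ by polynomial maps that are good on $Y_{r+1}$.

Call a pair $A\subset A'$ of polynomially convex compact subsets of $Y_{r+1}$ a \emph{step} if $\rho$ is injective on $A'\setminus A$.

\smallskip
\emph{Crossing one step.} Let $A\subset A'$ be a step and let $h$ be a polynomial map that is good on $A$. For small $\eta>0$, the map $\rho$ is injective on the polynomially convex set $F=A\cap\{m\circ h\ge-\eta\}$. Let
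\[
W=\{z':\ (z,z')\in D(A')\text{ for some }z\in F\}.
\]
This compact set is disjoint from $F$, and
\[
F\cup W=A'\cap\big(\rho(F)\times\overline\D\big).
\]
By Lemma~\ref{image} the right-hand side is admissible. Hence so is its open and closed subset $W$. On $A\cap W$ we have $m\circ h<-\eta$. Lemma~\ref{oka} gives a polynomial map $h'$ with $|h'-h|<\eta$ on $A$ and $m\circ h'<0$ on $W$.

The map $h'$ is good on $A'$. Indeed, let $(z,z')\in D(A')$. The two points cannot both lie in $A'\setminus A$, so we may assume that $z\in A$. If $m(h'(z))\ge0$, then $z\in F$. Thus $z'\in W$, and $m(h'(z'))<0$.

\smallskip
\emph{Finitely many steps suffice.} Let $\mathcal F$ be the family of polynomially convex compact sets $A$, with $Y_r\subset A\subset Y_{r+1}$, from which $Y_{r+1}$ can be reached in finitely many steps. It contains $Y_{r+1}$. It is stable under finite intersections, because intersecting a chain of steps from $A$ to $Y_{r+1}$ with $A'$ gives a chain from $A\cap A'$ to $A'$. We claim that $A_\infty=\bigcap\mathcal F$ equals $Y_r$.

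Suppose not. As $Y_r$ is polynomially convex, the Shilov boundary of $P(A_\infty)$ has a point outside $Y_r$. Take an open neighborhood $V$ of this point in $Y_{r+1}$, disjoint from $Y_r$, on which $\rho$ is injective. There is a polynomial $P$ with $|P|<1$ on $A_\infty\setminus V$ and $\max_{A_\infty}|P|>1$. By compactness, $|P|<1$ on $A\setminus V$ for some $A\in\mathcal F$. The set $A\cap\{|P|\le1\}$ contains $Y_r$ and differs from $A$ only inside $V$, so it belongs to $\mathcal F$. But it does not contain $A_\infty$. This proves the claim.

Now let $h$ be good on $Y_r$. The compact set
\[
\{(z,z')\in D(Y_{r+1}):\ m(h(z))\ge0,\ m(h(z'))\ge0\}
\]
misses $Y_r\times Y_r$. By the claim it misses $A\times A$ for some $A\in\mathcal F$. So $h$ is good on $A$, and crossing finitely many steps completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
Let $T$ be given by Lemma~\ref{injective}. List the twelve inequalities that express $\zeta,\ f'(\zeta)-1,\ g(\zeta)\in\Sigma$, together with those that define $T$, in the form $\re u_i\ge0$ with $u_i\in\OO(Y)$. All of them are strict at $(\xi_0,0)$. Consider the faces
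\[
T_i=T\cap\{\re u_i=0\}.
\]
By Lemma~\ref{image}, each set $\rho(T_i)\cap\E_r=\rho(T_i\cap Y_r)$ is admissible. Also $\xi_0\notin\rho(T_i)$, because $\rho$ is injective on $T$. Applying Lemma~\ref{avoid} to each face and intersecting, we get a polyhedron $\PP_1\subset\E$ around $\xi_0$ that misses every $\rho(T_i)$.

A point of $T\cap Y_r$ that lies on no face is an interior point of $T\cap Y_r$ in $Z_r$, and $\rho:Z_r\to\E_r$ is open. So the compact set $\rho(T)\cap\PP_1\cap\E_r$ is also relatively open in $\PP_1\cap\E_r$. Consequently $W=\PP_1\setminus\rho(T)$ meets each $\E_r$ in a polynomially convex compact set. By Lemma~\ref{avoid} there is a polyhedron $\PP_2$ around $\xi_0$ that misses $W$.

Then $\PP=\PP_1\cap\PP_2$ is contained in $\rho(T)$. For $\xi\in\PP$ let $\tau(\xi)$ be the unique $\zeta$ with $(\xi,\zeta)\in T$. This function is continuous on $\PP\cap\E_r$, since $\rho$ is a homeomorphism of $T\cap Y_r$ onto its image. The required relations hold because $T\subset Y$.
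\end{proof}

\section{The failure of the Corona Theorem}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $X$, $f$, $g$ and $\varphi$ from Proposition~\ref{construction}. Since $X$ is reflexive, $\pi$ maps $\M_R$ into $R\overline{B_X}$.

Regard $\M$ as a subset of $\C^I$ with $I=H_b(X)$. Each $\M_R$ is cut out of a compact polydisc by polynomial equations, so $\M=\bigcup_R\M_R$ is an exhausted set. Every $h\in\OO(\M)$ is a Gelfand transform. Indeed, $v(x)=h(\delta_x)$ is, on each ball, a uniform limit of elements of $H_b(X)$, so $v\in H_b(X)$. If $\hat v_j\to h$ uniformly on $\M_R$, then $v_j\to v$ uniformly on $RB_X$, and hence $h=\hat v$ on $\M_R$.

Define $\Xi(\psi)=(f_\psi,g_\psi)$. The coordinates of $\Xi$ are the Gelfand transforms of the Taylor coefficients of $f_x$ and $g_x$, which belong to $H_b(X)$ as functions of $x$. By Cauchy's estimates, $\Xi$ maps each $\M_R$ continuously into some $\E_r$. Thus $u\circ\Xi\in\OO(\M)$ for every $u\in\OO(\E)$. Moreover $\Xi(\varphi)=\xi_0$.

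Let $\PP$ and $\tau$ be given by Theorem~\ref{zero}. Then $\mathcal Q=\Xi^{-1}(\PP)$ is a polyhedron in $\M$ around $\varphi$. For $\psi\in\mathcal Q$ write $\tau_\psi=\tau(\Xi(\psi))$, and let
\[
W_k=\{\psi\in\mathcal Q:\ f_{\pi(\psi)_k}(\tau_\psi)=0\},\qquad W=\bigcup_kW_k .
\]
So $W$ consists of the homomorphisms whose selected zero comes from one of the summands of $X$.

Since $\pi(\varphi)=0$ and $f_0=1$, we have $\varphi\notin W$. On the other hand, every evaluation in $\mathcal Q$ belongs to $W$. To see this, note that by Proposition~\ref{construction}~$a)$,
\[
f_x=f_{x_1}\cdots f_{x_k}\,f_{x-x_1-\dots-x_k},
\]
and the last factor tends to $1$. So each zero of $f_x$ is a zero of some $f_{x_k}$.

We claim that $W\cap\M_R$ is open and closed in $\mathcal Q\cap\M_R$. Fix $k$, let $\psi\in\mathcal Q\cap\M_R$, and put $z=\pi(\psi)_k$. As $X_k$ is finite dimensional, $\psi$ acts on entire functions of $x_k$ as evaluation at $z$. Applying $\psi$ to the identities in $a)$ for the splitting $x=x_k+(x-x_k)$, we obtain
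\begin{equation}\label{split}
f_\psi=f_zF_\psi,\qquad g_\psi=g_zF_\psi+f_zG_\psi,
\end{equation}
where
\[
F_\psi(\zeta)=\psi\big(x\mapsto f_{x-x_k}(\zeta)\big),\qquad G_\psi(\zeta)=\psi\big(x\mapsto g_{x-x_k}(\zeta)\big).
\]
Expanding in powers of $\zeta$ shows that $F_\psi(\zeta)$ is entire in $\zeta$ and jointly continuous on $\M_R\times\C$. Also $|F_\psi|\le C_R$ on $\overline\D$, where $C_R$ is the supremum of $|f_x(\zeta)|$ over $RB_X\times\overline\D$. This bound does not depend on $k$.

The zero $\tau_\psi$ of $f_\psi$ is simple, so exactly one of the numbers $f_z(\tau_\psi)$ and $F_\psi(\tau_\psi)$ vanishes. Both depend continuously on $\psi$. Hence $W_k\cap\M_R$ is open and closed in $\mathcal Q\cap\M_R$. Furthermore, if $\psi\in W_k\cap\M_R$, then \eqref{split} gives
\[
\tfrac12\le|f_\psi'(\tau_\psi)|-|g_\psi(\tau_\psi)|
=|F_\psi(\tau_\psi)|\,\big(|f_z'(\tau_\psi)|-|g_z(\tau_\psi)|\big).
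\]
By Proposition~\ref{construction}~$b)$, with $\gamma=1/(2C_R)$, this is impossible for large $k$. So only finitely many $W_k$ meet $\M_R$, and the claim follows.

In particular each $W\cap\M_R$ is compact and polynomially convex. By Lemma~\ref{avoid} there is a polyhedron $\mathcal Q'$ around $\varphi$ that misses $W$. The polyhedron $\mathcal Q\cap\mathcal Q'$ then contains no evaluation. Write it as $\{\re\hat v_i\ge0,\ 1\le i\le n\}$, with $v_i\in H_b(X)$ and $c_i=\re\varphi(v_i)>0$. For every $x\in X$ there is an $i$ with $\re v_i(x)<0$. So the functions
\[
u_i=\frac{v_i-\varphi(v_i)}{c_i}
\]
satisfy $\sum_i|u_i|\ge1$ on $X$ and $\varphi(u_i)=0$.
\end{proof}

\section{Applications}\label{applications}

In this section $X$, $\varphi$ and $u_1,\dots,u_n$ are those of Theorem~\ref{main}. Since the lower bound holds on the whole space, the example can be translated and rescaled freely. For $z\in X$ and $t>0$ define
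\[
\varphi_{z,t}(u)=\varphi\big(x\mapsto u(z+tx)\big),\qquad u_i^{z,t}(x)=u_i\Big(\frac{x-z}t\Big).
\]
Then $\sum_i|u_i^{z,t}|\ge1$ on $X$, and $\varphi_{z,t}(u_i^{z,t})=0$ for every $i$.

\subsection{The size of the corona}

\begin{corollary}
The corona of $H_b(X)$ is a dense open subset of the spectrum, and it meets every fiber. In particular, the evaluations are nowhere dense.
\end{corollary}

\begin{proof}
Each $\varphi_{z,t}$ lies in the corona and in the fiber over $z$. For $u\in H_b(X)$,
\[
|\varphi_{z,t}(u)-u(z)|\le\sup_{x\in B_X}|u(z+tx)-u(z)|,
\]
which tends to $0$ with $t$. So the closure of the corona contains all the evaluations. It therefore contains their closure, which is the complement of the corona.
\end{proof}

\subsection{Other domains and other spaces}

For an open set $U\subset X$, let $H_b(U)$ be the Fr\'echet algebra of holomorphic functions that are bounded on each bounded subset at positive distance from the complement of $U$. For any algebra of holomorphic functions on $U$, the Corona Theorem means that $U$ is dense in the spectrum.

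\begin{corollary}
The Corona Theorem fails for $H_b(U)$ for every non-empty open set $U\subset X$. It fails for $H^\infty(U)$ if in addition $U$ is bounded, and for $A_u(U)$ if $U$ is the unit ball of any equivalent norm.
\end{corollary}

\begin{proof}
Choose $z$ and $t$ with $z+3tB_X\subset U$. If $u$ belongs to any of these algebras, then $x\mapsto u(z+tx)$ is bounded on $2B_X$, and so it belongs to $A_u(B_X)$. Thus $\varphi_{z,t}$ is a continuous homomorphism of the algebra. The functions $u_i^{z,t}$ belong to the algebra and separate $\varphi_{z,t}$ from the evaluations.
\end{proof}

The failure also passes to every Banach space $Y$ that contains $X$ as a complemented subspace. One composes the functions $u_i$ with a projection onto $X$, and uses the homomorphism $u\mapsto\varphi(u|_X)$ of $H_b(Y)$.

Finally, the construction depends on keeping the pairs $(e,0)$ far from the unit ball of $X_k$, as expressed by Lemma~\ref{blocks}~$ii)$. The Hilbert space $\HH$ has no such property, and we do not know whether the Corona Theorem holds for $H_b(\ell_2)$.

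\end{document}
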